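# No crystalline order for two-dimensional quantum hard-core gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a gas of bosons or fermions in the plane, with a hard core and a short range pair potential that may be discontinuous, has no crystalline order at any positive temperature and any chemical potential. All infinite volume limits of Gibbs states are translation invariant, whatever the walls, and Bragg peaks are suppressed by a power of the size of the sample. This settles the quantum hard-core case of Mermin's theorem, which was known for bosons at small fugacity. The proof continues analytically a deformation of configuration space that preserves the core. The probabilistic input is a Ruelle bound valid at all fugacities, which we obtain without path integrals.

**Contents.** 1. Introduction. 2. Deformations of configuration space. 3. Absence of crystalline order. 4. Local estimates from erasure of particles. A. Recollection of some results on traces.

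## 1 – Introduction

In the harmonic model of a planar crystal, the atom attached to a site $i$ of a large box of $\mathbb Z^2$ is displaced by a vector $u_i\in\mathbb R^2$. A configuration has weight $e^{-\beta S(u)}$, where
$$
S(u)=\frac12\sum_{i\sim j}|u_i-u_j|^2 .
$$
Positional order at wave vector $k$ is measured by the expectation of $e^{ik\cdot(u_i-u_j)}$. When $|i-j|=L$, a Gaussian computation shows that it is of order $L^{-|k|^2/2\pi\beta}$.

A bound of this form can be found without computing any integral. Take a function $\tau$ that decreases logarithmically from $1$ at $i$ to $0$ at distance $L$, and shift each variable $u_l$ by $\sqrt{-1}\,\sigma\tau_l\,k/|k|$. The observable gains a factor $e^{-\sigma|k|}$, while the modulus of the weight grows by at most $e^{C\sigma^2/\log L}$. A suitable $\sigma$ of order $\log L$ gives a power law. This is the complex translation of McBryan & Spencer [MS].

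The instability of planar crystals was pointed out by Peierls [Pe]. The algebraic decay was computed by Jancovici [Ja], and it serves as the definition of the solid phase in the theory of two-dimensional melting [NH]. Real particles carry no lattice labels and their interactions are singular, so a theorem about them requires other arguments. Mermin [Me] excluded Bragg peaks for potentials of Lennard-Jones type and outlined the quantum version of his proof. He noted that it says nothing about hard cores. Indeed it uses second derivatives of the potential, and an arbitrarily small strain can make two hard disks overlap.

### 1.1 Quantum hard-core gases and Bragg peaks

We work with an even pair potential $v:\mathbb R^2\to(-\infty,+\infty]$, bounded below, that satisfies the following assumption.

**Assumption –** *There are compact sets $K=-K$ and $\Sigma=-\Sigma$, and $\epsilon>0$, such that*

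- *$K$ contains the closed unit disc and $v=+\infty$ on $K$;*
- *$\Sigma$ contains $\partial K$ and has zero Lebesgue measure;*
- *$v$ is finite and $C^3$ outside $K\cup\Sigma$, with $|\nabla^p v(x)|\le C|x|^{-2-p-\epsilon}$ for $0\le p\le3$ and $|x|$ large.*

Hard disks, square wells and Lennard-Jones potentials with a core are examples.

Fix $\beta>0$, $\mu\in\mathbb R$ and $U_0\ge0$. Let $\Lambda\subset\mathbb R^2$ be a bounded open set and $U\ge-U_0$ a locally bounded measurable function on $\Lambda$. Writing $x_{ij}=x_i-x_j$, set
$$
\Omega=\bigsqcup_{N\ge0}\big\{X\in\Lambda^N:\ x_{ij}\notin K\text{ for }i\ne j\big\},\qquad
\mathcal U(X)=\sum_{i<j}v(x_{ij})+\sum_i\big(U(x_i)-\mu\big).
$$
Only finitely many $N$ occur. We denote by $L^2(\Omega)$ the space of symmetric (bosons) or antisymmetric (fermions) square integrable functions. The Hamiltonian $H$ is given by the closed form
$$
q(\psi)=\int_\Omega|\nabla\psi|^2+\mathcal U|\psi|^2,\qquad \psi\in H^1_0(\Omega),\quad \int_\Omega|\mathcal U||\psi|^2<\infty .
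$$
Set $Z=\operatorname{tr}e^{-\beta H}$ and $\varrho=e^{-\beta H}/Z$. We view $L^2(\Omega)$ as a subspace of the Fock space $\mathcal F(\mathbb R^2)$ and write $\omega(A)=\operatorname{tr}(\varrho A)$.

An *observable localized in* $O\subset\mathbb R^2$ is an operator $A_0\otimes1$ on $\mathcal F(\mathbb R^2)=\mathcal F(O)\otimes\mathcal F(O^c)$, where $A_0$ is bounded and conserves the number of particles. The translate of $A$ by $x\in\mathbb R^2$ is denoted by $A_x$. We write $B(x,R)$ for an open disc and $B_R=B(0,R)$.

The works on translation symmetry that followed [Me] and are closest to ours fall into two groups.

- For classical particles, Fröhlich & Pfister [FP1, FP2] proved that Gibbs measures are translation invariant under smoothness assumptions on the potential. Hard cores and discontinuities were treated by Richthammer [Ri1]. He later showed that particles fluctuate by at least $\sqrt{\log L}$ in a box of size $L$, see [Ri2, FR].
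- For quantum particles with a hard core, Suhov, Kelbert & Stuhl [SKS] adapted the argument of [Ri1] to the Feynman–Kac loops of the Bose gas. They assume a smallness condition on the fugacity that forces $\mu<0$. This leaves out fermions, and the large chemical potentials at which a solid is expected.

We remove both restrictions. In all statements the positive constants $C,c,\xi$ depend only on $(v,\beta,\mu,U_0)$.

**Theorem 1.1 –** *Let $L\ge2$, and assume that $B_L\subset\Lambda$ and $U=0$ on $B_L$. Let $A$ be localized in $B_{\sqrt L}$ and $A'$ in $\mathbb R^2\setminus B_L$. Then for all $x\in\mathbb R^2$*
$$
\big|\omega(A_xA')-\omega(AA')\big|\le C\,\frac{1+|x|}{\sqrt{\log L}}\,\|A\|\,\|A'\| .
$$
*In particular, every weak-$*$ limit point of such states as $L\to\infty$, on the observables localized in bounded sets, is translation invariant.*

The pair $(\Lambda,U)$ is arbitrary outside $B_L$. It may for instance describe the wall formed by a perfect crystal of frozen disks.

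The next statement gives a decay of the same type as in the harmonic model. It also allows for a weak substrate potential inside the sample.

**Theorem 1.2 –** *Let $R\ge1$ and $0\le h\le1$, and assume that $B_R\subset\Lambda$ and $|U|\le h$ on $B_R$. Then for all $k\in\mathbb R^2$*
$$
\omega\Big(\Big|\frac1{R^2}\sum_{x_j\in B_R}e^{-ik\cdot x_j}\Big|^2\Big)\le C\Big(h+\frac1R\Big)^{c\min(|k|^2,1)} .
$$
*The same bound holds for $\omega(\widehat A\widehat A^*)$, where $\widehat A=R^{-2}\int_{B_R}e^{-ik\cdot x}A_x\,dx$ and $A$ is any observable localized in $B_1$ with $\|A\|\le1$.*

Both results rest on the following estimate for the $n$-particle densities $\rho_n$ of $\omega$, whose definition is recalled in Section 4.

**Theorem 1.3 –** *For every $\Lambda$, $U$ and $n\ge1$ one has $\rho_n\le\xi^n$ almost everywhere.*

This is the analogue of Ruelle's classical bound [Ru]. Estimates of this kind for quantum gases have been derived from the Feynman–Kac formula, see [Gi, ENP, Pa]. Our proof does not distinguish between the two statistics.

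Here are the ingredients of the proofs and their origins.

- Particles that are almost in contact are moved together, and the clusters they form are shown to be small. This principle comes from Richthammer [Ri1], after the use of percolation by Ioffe, Shlosman & Velenik [ISV]. The kinetic energy requires two derivatives of the displacement, so we replace the recursive construction of [Ri1] by an average over an auxiliary bond percolation.
- We pull the Hamiltonian back to a fixed domain and give complex values to the amplitude of the deformation, as in the distortion analyticity of Aguilar & Combes [AC] and Hunziker [Hu]. The resulting semigroup is estimated through the real part of its generator, as Koma & Tasaki [KT] did for internal symmetries of lattice models.
- We apply the energy–entropy inequality of Roepstorff, Araki & Sewell [BR, Theorem 5.3.15] to operators that erase $n$ particles. This gives a differential inequality for the heat regularization of $\rho_n$.

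$\bullet$ *What is not proved here.* We give no lower bound on the Bragg peaks, so the existence of a solid phase is not addressed. Orientational order is not excluded. Our constants degenerate as $\beta\to\infty$, and ground states are expected to crystallize at high density.

### 1.2 Organization of the document

Section 2 is deterministic. It constructs the deformation and the associated holomorphic family of Hamiltonians. In Section 3 we admit two estimates on Gibbs states, gathered in Proposition 3.1, and deduce Theorems 1.1 and 1.2. These estimates and Theorem 1.3 are proved in Section 4. Appendix A states the facts from operator theory that we use.

**Notations –** *We write $\Sigma_r$ for the closed $r$-neighbourhood of $\Sigma$, and set $R_0=1+\max_{K\cup\Sigma}|x|$ and $|X|_\infty=\max_i|x_i|$. For a permutation invariant open set $\mathcal D\subset\Omega$, the operator $H_{\mathcal D}$ on $L^2(\mathcal D)$ is defined like $H$, with $H^1_0(\mathcal D)$ in place of $H^1_0(\Omega)$.*

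*A number $\delta\in(0,1/20]$ will be fixed in Section 4.3. Constants may depend on it, except in Sections 4.1 and 4.2. The scale $L$ is always larger than a suitable constant, and*
$$
m=\lceil(\log L)^2\rceil .
$$

## 2 – Deformations of configuration space

Throughout this section $B_L\subset\Lambda$, $U=0$ on $B_L$, and $e\in\mathbb R^2$ is a unit vector.

### 2.1 The displacement field

Let $X$ be a finite configuration and $0<r\le1$. Two distinct indices are *$r$-bonded* if $x_{ij}\in\Sigma_r$, which implies $|x_{ij}|\le R_0$. An *$r$-chain of length $n$ from $i$* is a sequence of distinct indices $i=i_1,\dots,i_n$ whose consecutive terms are $r$-bonded. Let $\ell_i^r(X)\ge1$ be the largest length of such a chain. Set
$$
\mathcal G_r=\big\{X\in\Omega:\ \ell^r_i(X)<m\text{ whenever }|x_i|\le L\big\},\qquad \mathcal G=\mathcal G_{3\delta}.
$$
These sets are open, permutation invariant and stable under removal of particles.

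Let $\mathcal G^+$ be the set of configurations, not necessarily in $\Omega$, such that $|x_{ij}|>1/2$ for $i\ne j$ and $\ell_i^{2\delta}<m$ whenever $|x_i|\le L-1$. It contains every configuration at $|\cdot|_\infty$-distance at most $\delta/2$ from a point of $\mathcal G$.

Fix a smooth $\tau_0:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,2/3]$ and to $0$ on $[3/4,\infty)$. Put
$$
\tau(x)=\tau_0\Big(\frac{\log|x|}{\log L}\Big),\qquad \gamma(x)=\frac1{(\sqrt L+|x|)\log L}.
$$
Then $\tau=1$ on $B_{2\sqrt L}$, its support lies in $B_{L/4}$, and
$$
|\nabla\tau|+|\nabla^2\tau|\le C\gamma,\qquad m\|\nabla\tau\|_\infty\le L^{-1/3},\qquad
\int_{B_{2L}}\gamma^2\le\frac C{\log L},\qquad \int_{\mathbb R^2}\gamma^3\le\frac C{\sqrt L}. \tag{2.1}
$$
Moreover $\gamma(x)\le2\gamma(y)$ when $|x-y|\le\sqrt L$.

Fix a smooth even function $\vartheta:\mathbb R^2\to[0,1]$ equal to $1$ on $\Sigma_\delta$ and supported in $\Sigma_{2\delta}$. Given $X$, declare each pair $\{i,j\}$ open with probability $\vartheta(x_{ij})$, independently. Let $\mathcal C_i$ be the open connected component of $i$, and define
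$$
t_i(X)=\mathbb E\Big[\frac1{|\mathcal C_i|}\sum_{j\in\mathcal C_i}\tau(x_j)\Big]\in[0,1],\qquad V(X)=\big(t_i(X)e\big)_i,\qquad \Phi_a(X)=X+aV(X).
$$
The map $V$ is smooth and commutes with permutations. By construction
$$
t_i(X)=t_j(X)\quad\text{whenever }x_{ij}\in\Sigma_\delta . \tag{2.2}
$$

A *cluster* of $X$ is a connected component $D$ of the graph of $2\delta$-bonds. It is *active* if one of its points lies in $\overline{B_{L/4}}$. For a large constant $C_1$, set
$$
\varepsilon_D=C_1|D|^3\max_{j\in D}\gamma(x_j)
$$
if $D$ is active and $\varepsilon_D=0$ otherwise. We write $\varepsilon_i=\varepsilon_D$ for $i\in D$. The sum of the absolute values of the entries of a matrix $M$ is denoted by $|M|_1$.

**Lemma 2.1 –** *Let $X\in\mathcal G^+$, let $D$ be a cluster of $X$ and $i\in D$.*

*(a) Near $X$, the function $t_i$ depends only on $(x_j)_{j\in D}$. The differential of $V$ is thus block diagonal, with blocks $M_D$.*

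*(b) For any derivative $\partial$ with respect to one coordinate, one has at $X$*
$$
|t_i-\tau(x_i)|\le\varepsilon_D,\qquad |M_D|_1\le\varepsilon_D/2,\qquad|\partial M_D|_1\le\varepsilon_D/2 .
$$

*(c) Active clusters lie in $B_{L/2}$, and $\varepsilon_i\le C(\ell_i^{2\delta})^6\gamma(x_i)\mathbf 1_{B_{L/2}}(x_i)$. In particular $m\varepsilon_i\le L^{-1/3}$. One has $t_i=0$ if $|x_i|\ge L/2$, and $t_i=1$ if $|x_i|\le\frac32\sqrt L$.*

**Proof –** Pairs that are not $2\delta$-bonded at $X$ are open with probability zero in a neighbourhood of $X$. This gives (a), and shows that $t_i$ vanishes near $X$ when $D$ is not active.

Let $D$ be active and let $\tau_*$ be the value of $\tau(x_i)$ at $X$. For $X'$ near $X$ write
$$
t_i(X')-\tau_*=\sum_b\mathbb P_{X'}(b)\,F(b,X').
$$
Here $b$ runs over the possible sets of open bonds in $D$, and $F$ is the average of $\tau(x_j')-\tau_*$ over the component of $i$ in $b$. At $X$, the function $F$ and its first two derivatives are bounded by $C|D|\max_D\gamma$, by (2.1). The weight $\mathbb P_{X'}(b)$ is a product of Bernoulli weights. Each point enters a bounded number of them because the points are $1/2$-separated. The first two derivatives of $\mathbb P_{X'}$ are therefore bounded in total variation.

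It follows that $t_i-\tau(x_i)$ and all the entries of $M_D$ and $\partial M_D$ are at most $C|D|\max_D\gamma$. There are $4|D|^2$ entries, which proves (b).

If $|x_i|\le L-1$, the cluster of $i$ lies within distance $R_0\ell_i^{2\delta}<R_0m$ of $x_i$. Hence it has at most $C(\ell_i^{2\delta})^2$ points, and $\gamma$ varies on it by at most a factor $2$. All the claims in (c) follow. $\rhd$

**Proposition 2.2 –** *Let $a\in[-m,m]$.*

*(a) The map $\Phi_a$ is a diffeomorphism from $\mathcal G$ onto an open set $\mathcal D_a$ with $\mathcal G_{4\delta}\subset\mathcal D_a\subset\Omega$. One has $\ell_i^{2\delta}(X)\le\ell_i^{5\delta}(\Phi_aX)$ on $\mathcal G$.*

*(b) Let $J_a$ be its Jacobian and $S_a:L^2(\mathcal G)\to L^2(\mathcal D_a)$ the unitary map $(S_a\psi)\circ\Phi_a=J_a^{-1/2}\psi$. For $A,A'$ as in Theorem 1.1 and $\varphi,\psi\in L^2(\mathcal G)$,*
$$
\langle S_a\varphi,A_{ae}A'S_a\psi\rangle=\langle\varphi,AA'\psi\rangle .
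$$

**Proof –** *Step 1: the core is preserved.* For $X\in\mathcal G$, Lemma 2.1 and (2.1) give
$$
|a|\,|t_i-t_j|\le3L^{-1/3}|x_{ij}| . \tag{2.3}
$$
This implies the claim on chains. If $x_{ij}\in\Sigma_\delta$, then $x_{ij}$ is unchanged by (2.2). Otherwise $\operatorname{dist}(x_{ij},K\cup\Sigma)>\delta$, since $x_{ij}\notin K$ and $\partial K\subset\Sigma$. This distance is then at least $c|x_{ij}|$, so that
$$
|a|\,|t_i-t_j|\le\tfrac12\operatorname{dist}(x_{ij},K\cup\Sigma). \tag{2.4}
$$
Only particles of $B_{L/2}$ move, and they stay in $B_L$. Thus $\Phi_aX\in\Omega$.

*Step 2: injectivity.* By Lemma 2.1, the differential of $aV$ has norm at most $L^{-1/3}$ on $\mathcal G^+$, both for the Euclidean norm and for $|\cdot|_\infty$. So $\Phi_a$ is a local diffeomorphism on $\mathcal G$, with $J_a>0$.

The map $\phi_a(x)=x+a\tau(x)e$ is a diffeomorphism of the plane with $2$-Lipschitz inverse. Given $Y$, put $X^0=(\phi_a^{-1}y_i)_i$. If $X\in\mathcal G$ and $\Phi_aX=Y$, then $|\phi_a(x_i)-y_i|\le m\varepsilon_i$, hence $|X-X^0|_\infty\le2L^{-1/3}$. Two preimages of $Y$ in $\mathcal G$ are therefore joined by a segment in $\mathcal G^+$, along which $aV$ is a contraction. They coincide.

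*Step 3: the image.* Let $Y\in\mathcal G_{4\delta}$, and let $\mathcal B$ be the closed $|\cdot|_\infty$-ball of radius $\delta/4$ around $X^0$. For $X\in\mathcal B$, every pair with $|x_{ij}|\le R_0$ satisfies $|x_{ij}-y_{ij}|\le\delta$. Hence $\ell_i^{3\delta}(X)\le\ell_i^{4\delta}(Y)$ and $\mathcal B\subset\mathcal G^+$.

The map $X\mapsto Y-aV(X)$ is $1/2$-Lipschitz on $\mathcal B$ and moves $X^0$ by at most $L^{-1/3}$. It has a fixed point $X\in\mathcal B$. For each $i$, either $x_i=y_i$ or both points lie in $B_L$. Suppose that $x_{ij}\in K$. If $x_{ij}\in\Sigma_\delta$ then $y_{ij}=x_{ij}\in K$. If not, $x_{ij}$ is at distance more than $\delta$ from $\partial K$, and again $y_{ij}\in K$. Both are impossible, so $X\in\mathcal G$. This proves (a).

*Step 4: observables.* Split $X\in\mathcal G$ into the parts $X^{\rm in},X^{\rm mid},X^{\rm out}$ lying in $B_{\sqrt L}$, in $B_L\setminus B_{\sqrt L}$ and outside $B_L$. Then $X^{\rm mid}\in\mathcal G$. A cluster meeting $X^{\rm in}$ lies in $B_{2\sqrt L}$, where $\tau=1$. A cluster meeting $X^{\rm out}$ is not active. The other clusters are clusters of $X^{\rm mid}$. Therefore
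$$
\Phi_aX=\big(X^{\rm in}+ae,\ \Phi_aX^{\rm mid},\ X^{\rm out}\big),\qquad J_a(X)=J_a(X^{\rm mid}).
$$
By Lemma 2.1(c), the points of $\Phi_aX^{\rm mid}$ lie in $B_L\setminus B(ae,\sqrt L)$. So $S_a$ is the restriction to $L^2(\mathcal G)$ of a tensor product of three isometries: the translation by $ae$ on $\mathcal F(B_{\sqrt L})$, the map $S_a$ acting on the middle particles, and the identity on $\mathcal F(\mathbb R^2\setminus B_L)$. Item (b) follows. $\rhd$

### 2.2 The deformed Hamiltonian

A complex deformation lowers the kinetic energy, by an amount that grows with the size of the clusters. To describe this loss, associate with a measurable $w:\mathbb R^2\to[0,\infty)$ the form
$$
q^w(\psi)=q(\psi)-\int_\Omega\sum_ig_i\big(|\nabla_i\psi|^2+|\psi|^2\big),\qquad g_i(X)=w(x_i)\min\big(\ell_i^{5\delta}(X),m\big)^{12}. \tag{2.5}
$$
We call $w$ *small* if $w\le L^{-2/3}$. In that case
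$$
g_i\le\theta:=m^{12}\sup w\le L^{-1/2},
$$
so $q^w$ is closed on the domain of $q$. Its partition function and Gibbs state are denoted by $Z^w$ and $\omega^w$.

**Proposition 2.3 –** *There is a holomorphic family $(q_s)_{|s|<m}$ of closed sectorial forms on $L^2(\mathcal G)$, whose common domain is the form domain of $H_{\mathcal G}$, with the following properties.*

*(a) For real $a$, the operator $H_a$ of $q_a$ satisfies $S_aH_aS_a^*=H_{\mathcal D_a}+W_a$, where $W_a$ is a real function and $|W_a|\le L^{-1/3}$.*

*(b) For $s=a+i\sigma$ the function $w=C\sigma^2\gamma^2\mathbf 1_{B_L}$ is small, and*
$$
\operatorname{Re}q_s(\psi)\ge q^w(S_a\psi)-\Big(1+\frac{C\sigma^2}{\log L}\Big)\|\psi\|^2 .
$$

**Proof –** *Step 1: kinetic energy.* At a point $X\in\mathcal G$, let $\nabla_D$ be the gradient in the variables of a cluster $D$. Let $b_D(s)$ be the vector with components
$$
\tfrac s2\operatorname{tr}\big((1+sM_D)^{-1}\partial M_D\big),
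$$
where $\partial$ runs over the $2|D|$ coordinates of $D$. For real $s$ it equals $\frac12\nabla_D\log J_s$. With a bilinear dot product, set
$$
k_D(s)=\big(\nabla_D\overline\psi-b_D(s)\overline\psi\big)\cdot(1+sM_D)^{-1}(1+sM_D^{\mathsf T})^{-1}\big(\nabla_D\psi-b_D(s)\psi\big).
$$
For real $a$, the chain rule gives
$$
k_D(a)=J_a\,|\nabla_DS_a\psi|^2\circ\Phi_a . \tag{2.6}
$$

Put $e_D=|\nabla_D\psi|^2+|D||\psi|^2$. If $D$ is not active, $k_D$ does not depend on $s$. If it is active and $|s|\le1/\varepsilon_D$, Lemma 2.1 shows that $\|(1+sM_D)^{-1}\|\le2$ and that the components of $b_D(s)$ have modulus at most $1/2$. So $k_D$ is holomorphic on this disc, real on the real axis, and bounded by $8e_D$. Cauchy's estimates give, for $|s|<m$,
$$
|k_D(s)-k_D(0)|\le CL^{-1/3}e_D,\qquad |k_D''(s)|\le C\varepsilon_D^2e_D . \tag{2.7}
$$
The first bound implies $e_D\le2\big(k_D(a)+|D||\psi|^2\big)$. As $k_D'(a)$ is real, the second one yields
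$$
\operatorname{Re}k_D(a+i\sigma)\ge k_D(a)-C\sigma^2\varepsilon_D^2\big(k_D(a)+|D||\psi|^2\big). \tag{2.8}
$$

*Step 2: potential energy.* Write $u_{ij}=t_i-t_j$. Summing only over the pairs with $u_{ij}\ne0$, set
$$
\mathcal U_1=\sum_{i<j}u_{ij}\,\partial_ev(x_{ij}),\qquad \mathcal U_2=\frac12\sum_{i<j}u_{ij}^2\,\partial_e^2v(x_{ij}).
$$
For such a pair, (2.4) shows that $|\nabla^pv|\le C|x_{ij}|^{-2-p-\epsilon}$ on the segment from $x_{ij}$ to $x_{ij}+au_{ij}e$, for $p\le3$. In particular $\mathcal U_1$ and $\mathcal U_2$ are bounded on $\mathcal G$. We claim that for $p\in\{2,3\}$
$$
\sum_{i<j}\frac{|u_{ij}|^p}{|x_{ij}|^{2+p+\epsilon}}\le C\sum_i\varepsilon_i^p+C\int_{B_L}\gamma^p . \tag{2.9}
$$
Indeed $|u_{ij}|\le\varepsilon_i+\varepsilon_j+|\tau(x_i)-\tau(x_j)|$. The first two terms give the first sum, because the points are $1$-separated. For the third term use
$$
|\tau(x_i)-\tau(x_j)|^p\le|x_{ij}|^p\int_0^1|\nabla\tau(x_j+ux_{ij})|^p\,du,
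$$
and compare the sum over $i,j$ with an integral over the disjoint discs $B(x_i,1/2)$. The result is at most
$$
C\int_0^1\!\!\iint\frac{(\gamma^p\mathbf 1_{B_L})(x+uz)}{(1+|z|)^{2+\epsilon}}\,dx\,dz\,du\le C\int_{B_L}\gamma^p,
$$
which proves (2.9).

The external energy is not changed by $\Phi_a$. Taylor's formula, (2.9), (2.1) and Lemma 2.1(c) now give
$$
|\mathcal U_2|\le C\sum_i\varepsilon_i^2+\frac C{\log L},\qquad
\big|\mathcal U\circ\Phi_a-\mathcal U-a\,\mathcal U_1-a^2\mathcal U_2\big|\le\frac{Cm^{21}}{\sqrt L}\le L^{-1/3}. \tag{2.10}
$$

*Step 3: conclusion.* Define
$$
q_s(\psi)=\int_{\mathcal G}\sum_Dk_D(s)+\big(\mathcal U+s\,\mathcal U_1+s^2\mathcal U_2\big)|\psi|^2 .
$$
It is holomorphic in $s$, and $q_0$ is the form of $H_{\mathcal G}$. By (2.7), $q_s-q_0$ has relative bound less than $1$ with respect to $q_0$, so $q_s$ is closed and sectorial.

The map $S_a$ is a bijection between the smooth compactly supported functions on $\mathcal G$ and on $\mathcal D_a$. By (2.6) and (2.7) it preserves the $H^1$ norm up to equivalence, and $\mathcal U\circ\Phi_a-\mathcal U$ is bounded. Hence it maps the form domain of $H_{\mathcal G}$ onto that of $H_{\mathcal D_a}$, and (a) follows from (2.6) and (2.10).

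Finally, Lemma 2.1(c) and Proposition 2.2(a) give, for $Y=\Phi_aX$,
$$
\varepsilon_i(X)^2\le C\gamma(y_i)^2\,\mathbf 1_{B_L}(y_i)\min\big(\ell_i^{5\delta}(Y),m\big)^{12}.
$$
Item (b) follows from this bound, (2.6), (2.8) and (2.10), by changing variables. The function $w$ is small since $w\le Cm^2/L$. $\rhd$

## 3 – Absence of crystalline order

We admit in this section the following statement, proved in Section 4.3.

**Proposition 3.1 –** *One can choose $\delta$ so that the following holds.*

*(a) For all $z\in\mathbb R^2$ and $n\ge1$, the probability under $\omega$ that $\ell_i^{5\delta}\ge n$ for some $x_i\in B(z,1)$ is at most $C2^{-n}$.*

*(b) For every small $w$,*
$$
\log\frac{Z^w}Z\le C\int_{\mathbb R^2}\ \sup_{B(z,1)}w\ dz .
$$

### 3.1 Complex translations

Our two main theorems are consequences of the next one.

**Theorem 3.2 –** *In the setting of Theorem 1.1, with $L$ large, let $\|A\|,\|A'\|\le1$ and let $e$ be a unit vector. There is a holomorphic function $F$ on the disc $\{|s|<m\}$ such that*
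$$
|F(s)|\le C\exp\Big(\frac{C(\operatorname{Im}s)^2}{\log L}\Big),\qquad \big|F(a)-\omega(A_{ae}A')\big|\le CL^{-1/6}\quad\text{for real }a .
$$

We first show that forbidding long chains hardly changes the Gibbs state.

**Lemma 3.3 –** *Let $\mathcal D$ be open and permutation invariant, with $\mathcal G_{4\delta}\subset\mathcal D\subset\Omega$. Let $W$ be a real symmetric function with $|W|\le L^{-1/3}$. Then*
$$
\big\|Z^{-1}e^{-\beta(H_{\mathcal D}+W)}-\varrho\big\|_1\le CL^{-1/6}.
$$

**Proof –** Let $d(X)$ be the $|\cdot|_\infty$-distance from $X$ to the closed set of configurations, with the same number of points, that have a $4\delta$-chain of length $m$ from a point of $\overline{B_L}$. Put
$$
\zeta=\min\big(1,(4d/\delta-1)_+\big).
$$
Then $|\nabla\zeta|\le4/\delta$, and multiplication by $\zeta$ maps the form domain of $H$ into that of $H_{\mathcal D}$. We have $\zeta=1$ near $X$ unless $X$ has a $5\delta$-chain of length $m$ from a point of $B_{L+1}$. By Proposition 3.1(a), this event has probability at most $CL^22^{-m}$.

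Let $(\psi_\nu,E_\nu)$ be an orthonormal eigenbasis of $H$. The eigenvalue equation gives
$$
q(\zeta\psi_\nu)=E_\nu\|\zeta\psi_\nu\|^2+\|\psi_\nu\nabla\zeta\|^2 .
$$
By Jensen's inequality and $e^{-x}\ge1-x$,
$$
\operatorname{tr}e^{-\beta H_{\mathcal D}}\ge\sum_\nu\big\langle\zeta\psi_\nu,e^{-\beta H_{\mathcal D}}\zeta\psi_\nu\big\rangle\ge Z\,\omega\big(\zeta^2-\beta|\nabla\zeta|^2\big)\ge(1-L^{-1})Z .
$$
The min-max principle gives $\operatorname{tr}e^{-\beta H_{\mathcal D}}\le Z$. Hence $Z'=\operatorname{tr}e^{-\beta(H_{\mathcal D}+W)}$ satisfies $|\log(Z'/Z)|\le CL^{-1/3}$, and the lemma follows from Proposition A.1. $\rhd$

**Proof of Theorem 3.2 –** Let $H_s$ be the operator of $q_s$ and $\Pi$ the orthogonal projection on $L^2(\mathcal G)$. Set
$$
F(s)=Z^{-1}\operatorname{tr}\big(\Pi AA'\Pi\,e^{-\beta H_s}\big).
$$
Let $s=a+i\sigma$. Proposition A.2(b), Proposition 2.3(b) and the min-max principle give
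$$
\|e^{-\beta H_s}\|_1\le Ce^{C\sigma^2/\log L}Z^w .
$$
By Proposition 3.1(b) and (2.1), $Z^w\le e^{C\sigma^2/\log L}Z$. This is the bound on $F$.

The partial sums of the trace in a fixed orthonormal basis are holomorphic by Proposition A.2(a), and they obey the same bound. So $F$ is holomorphic by Vitali's theorem.

For real $a$, Propositions 2.2(b) and 2.3(a) give
$$
F(a)=Z^{-1}\operatorname{tr}\big(A_{ae}A'\,e^{-\beta(H_{\mathcal D_a}+W_a)}\big).
$$
We conclude with Lemma 3.3, which applies by Proposition 2.2(a). $\rhd$

### 3.2 Translation invariance and decay of Bragg peaks

**Proof of Theorem 1.1 –** The statement is trivial if $L$ is bounded or $|x|\ge\sqrt{\log L}$. Otherwise normalize $A$ and $A'$, and write $x=ae$. Cauchy's estimate on discs of radius $\sqrt{\log L}$ gives $|F'|\le C/\sqrt{\log L}$ between $0$ and $a$. Hence
$$
|\omega(A_xA')-\omega(AA')|\le\frac{C|a|}{\sqrt{\log L}}+CL^{-1/6}.
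$$
For the last claim take $A'=1$ and let $L\to\infty$. $\rhd$

**Proof of Theorem 1.2 –** We may assume $k\ne0$. Set $e=k/|k|$ and $\underline k=\min(|k|,1)$.

*Step 1: a local amplitude.* Work first in the setting of Theorem 3.2. Let $g$ be the centered Gaussian density with variance $\log L$, and
$$
A^k=\int_{\mathbb R}g(a)e^{-i|k|a}A_{ae}\,da .
$$
Up to an error $CL^{-1/6}$, the number $\omega(A^kA')$ is the integral of $g(s)e^{-i|k|s}F(s)$ over $[-m/2,m/2]$. At $s=a-iy$ with $y\ge0$, this integrand is bounded by
$$
Cg(a)\exp\Big(-\underline k\,y+\frac{C_2y^2}{\log L}\Big)
$$
for some $C_2\ge1$. Move the contour to $y=\underline k\log L/(2C_2)$. The exponential is at most $1$ on the vertical sides, which therefore contribute at most $Cg(m/2)\log L$. We obtain
$$
|\omega(A^kA')|\le CL^{-c\underline k^2},\qquad c\le1/6. \tag{3.1}
$$

*Step 2: averaging.* In the setting of Theorem 1.2 take $L=(h+1/R)^{-1/3}$. We may assume that $L$ is large, since the claim is trivial otherwise. Note that $L^3\le R$ and $hL^2\le1/L$.

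For $x\in B_{R-L}$, replacing $U$ by $0$ on $B(x,L)$ changes $H$ by an operator of norm at most $C/L$. By Proposition A.1, it changes $\varrho$ by at most $CL^{-1/2}$ in trace norm. Estimate (3.1), recentered at $x$, thus gives
$$
\big|\omega\big((A^k)_xA'\big)\big|\le CL^{-c\underline k^2}\|A'\|
$$
for every $A'$ localized outside $B(x,L)$.

The symmetric difference of $B_R$ and $B(ae,R-L)$ has area at most $CR(L+|a|)$. Therefore
$$
\Big\|\widehat A-R^{-2}\int_{B_{R-L}}e^{-ik\cdot x}(A^k)_x\,dx\Big\|\le\frac{CL}R .
$$
For each $x$, the operator $\widehat A^*$ is within $CL^2/R^2$ in norm of an observable of norm at most $\pi$ localized outside $B(x,L)$. Altogether
$$
\omega(\widehat A\widehat A^*)\le CL^{-c\underline k^2}+CL^{-2},
$$
which is the announced bound.

*Step 3: the density.* Let $A$ act as multiplication by $e^{-ik\cdot x_1}$ on the one-particle sector of $\mathcal F(B_{1/2})$, and as $0$ on the other sectors. A disc of radius $1/2$ contains at most one particle. So on $L^2(\Omega)$ the operator $\widehat A$ is multiplication by
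$$
\frac\pi{4R^2}\sum_{x_j\in B_R}e^{-ik\cdot x_j}+O(1/R),
$$
and the first claim follows. $\rhd$

## 4 – Local estimates from erasure of particles

In this section $(\Lambda,U)$ is arbitrary and $w$ is small. We work with the state $\omega^w$. A reader interested only in Theorem 1.3 can take $w=0$, in which case $\theta$ and the remainder $\mathcal R$ below vanish and $L$ plays no role.

Let $(\psi_\nu,E_\nu)$ be an orthonormal eigenbasis for $q^w$, where $\psi_\nu$ has $N_\nu$ particles and is extended by zero. Put $p_\nu=e^{-\beta E_\nu}/Z^w$. Fix $n\ge1$ and write $X=(Y,X')$, where $Y$ consists of the first $n$ particles. For an expression $f(\psi,X)$ set
$$
[f]=\sum_{\nu:\,N_\nu\ge n}p_\nu\frac{N_\nu!}{(N_\nu-n)!}\int f(\psi_\nu,X)\,dX .
$$
The $n$-particle density $\rho_n$ and the kinetic energy density $\kappa_n$ are defined by
$$
\int\phi\,\rho_n=\big[\phi(Y)|\psi|^2\big],\qquad\int\phi\,\kappa_n=\big[\phi(Y)|\nabla_Y\psi|^2\big].
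$$
Since $v\ge-C(1+|x|)^{-2-\epsilon}$ and the particles are $1$-separated, we have on $\Omega$
$$
\mathcal U(Y,X')\ge\mathcal U(X')-Cn . \tag{4.1}
$$

### 4.1 An energy–entropy inequality

For a real Schwartz function $\chi(Y)$ with $\int\chi^2=1$, put
$$
P=[\chi^2|\psi|^2],\quad Q=[\chi^2|\nabla_Y\psi|^2],\quad G=[|\nabla\chi|^2|\psi|^2],\quad T=[|\nabla_Y(\chi\psi)|^2],
$$
$$
\mathcal R=\Big[\chi^2\sum_{j>n}\big(g_j(X)-g_j(X')\big)\big(|\nabla_j\psi|^2+|\psi|^2\big)\Big].
$$

**Lemma 4.1 –** *There is a constant $\xi_0\ge1$ such that for all $n$, $\chi$ and $0<\eta\le1$*
$$
(1-\theta-\eta)\,T-G+\frac P\beta\log\frac P{(\xi_0/\eta)^n}\le\mathcal R . \tag{4.2}
$$

**Proof –** *Step 1: erasing operators.* Tile $\mathbb R^{2n}$ by cubes of side $1/2$. Let $(f_\alpha)$ be the real orthonormal basis made of the Neumann eigenfunctions of all the cubes, taken to be products of cosines. Denote by $\lambda_\alpha$ the eigenvalue of $f_\alpha$ and by $\square_\alpha$ its cube, so that $f_\alpha^2\le16^n\mathbf 1_{\square_\alpha}$. On the sector with $N\ge n$ particles define
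$$
(a_\alpha\psi)(X')=\Big(\frac{N!}{(N-n)!}\Big)^{1/2}\int f_\alpha(Y)\chi(Y)\psi(Y,X')\,dY,
$$
and let $a_\alpha=0$ on the other sectors. This operator preserves the form domain, because $\Omega$ is stable under removal of particles and (4.1) holds.

A square of side $1/2$ contains at most one particle, so at most one ordered $n$-tuple of particles lies in $\square_\alpha$. The Cauchy–Schwarz inequality then gives
$$
\|a_\alpha\|^2\le\|f_\alpha\chi\|_2^2\le z_\alpha:=16^n\int_{\square_\alpha}\chi^2 .
$$
Setting $u_\alpha=\omega^w(a_\alpha^*a_\alpha)$, we have by Parseval's identity
$$
\sum_\alpha u_\alpha=P,\qquad\sum_\alpha\lambda_\alpha u_\alpha=T .
$$
The explicit Neumann spectrum gives
$$
\sum_\alpha z_\alpha e^{-\beta\eta\lambda_\alpha}=16^n\Big(\sum_{l\ge0}e^{-4\pi^2\beta\eta l^2}\Big)^{2n}\le(C/\eta)^n .
$$

*Step 2: entropy.* Consider the absolutely convergent sum
$$
\Delta E=\sum_{\alpha,\nu}p_\nu\big(q^w(a_\alpha\psi_\nu)-E_\nu\|a_\alpha\psi_\nu\|^2\big).
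$$
Expand $a_\alpha\psi_\nu$ in the eigenbasis. The log-sum inequality, applied first in $(\nu,\nu')$ and then in $\alpha$, gives
$$
\beta\,\Delta E=\sum_{\alpha,\nu,\nu'}p_\nu|\langle\psi_{\nu'},a_\alpha\psi_\nu\rangle|^2\log\frac{p_\nu}{p_{\nu'}}
\ \ge\ \sum_\alpha u_\alpha\log\frac{u_\alpha}{z_\alpha}
\ \ge\ -\beta\eta T+P\log\frac P{(C/\eta)^n}.
$$

*Step 3: energy.* By Parseval's identity,
$$
\sum_{\alpha,\nu}p_\nu q^w(a_\alpha\psi_\nu)=\Big[\chi^2\sum_{j>n}\big(1-g_j(X')\big)|\nabla_j\psi|^2+\chi^2\Big(\mathcal U(X')-\sum_{j>n}g_j(X')\Big)|\psi|^2\Big].
$$
Next, test the eigenvalue equation against $\psi_\nu$ times the sum of $\chi^2$ over all ordered $n$-tuples of distinct particles. By symmetry,
$$
\begin{aligned}
\sum_{\alpha,\nu}p_\nu E_\nu\|a_\alpha\psi_\nu\|^2
={}&\Big[\sum_{i\le n}\big(1-g_i(X)\big)\big(|\nabla_i(\chi\psi)|^2-|\nabla_i\chi|^2|\psi|^2\big)\Big]\\
&+\Big[\chi^2\sum_{j>n}\big(1-g_j(X)\big)|\nabla_j\psi|^2+\chi^2\Big(\mathcal U(X)-\sum_{j\ge1}g_j(X)\Big)|\psi|^2\Big].
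\end{aligned}
$$
Subtracting, and using (4.1) and $0\le g_i\le\theta\le1$, we get
$$
\Delta E\le-(1-\theta)T+G+CnP+\mathcal R .
$$
Comparison with Step 2 gives (4.2). $\rhd$

### 4.2 Heat regularization and the Ruelle bound

Let $\Gamma_t(x)=(4\pi t)^{-1}e^{-|x|^2/4t}$. Fix $z_1,\dots,z_n\in\mathbb R^2$ and choose
$$
\chi^2(Y)=\prod_{l=1}^n\Gamma_t(y_l-z_l).
$$
The quantities $P,Q,G,T,\mathcal R$ become functions of $t$. In particular $P(t)$ and $Q(t)$ are the values of $e^{t\Delta}\rho_n$ and $e^{t\Delta}\kappa_n$ at $(z_1,\dots,z_n)$.

**Proposition 4.2 –** *There is a constant $\xi$ with the following property. For each $t_0\in(0,1/8]$ there is $c(t_0)>0$ such that, for $L$ large depending on $t_0$ and all $n\le c(t_0)\log L$,*
$$
e^{t_0\Delta}\rho_n\le\xi^n,\qquad e^{t_0\Delta}\kappa_n\le\xi^n/t_0 .
$$
*If $w=0$, these bounds hold for all $n$.*

**Proof –** *Step 1: preliminary bounds.* For a $1$-separated configuration, $t\le1/2$ and $u\ge0$, one has
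$$
\sum_i\Gamma_t(x_i-z)\mathbf 1_{|x_i-z|\ge u}\le\frac Ct\,e^{-u}. \tag{4.3}
$$
In particular $P(t)\le(C/t)^n$. The heat equation and an integration by parts give
$$
G=\frac14\Big(P'+\frac ntP\Big),\qquad T=Q+G-\frac12P' . \tag{4.4}
$$
Comparing Gaussians we also have $G(t)\le2^nt^{-1}P(2t)$. Since $Q\le2T+2G$, inequality (4.2) with $\eta=1/4$ yields, for $t\le1/4$,
$$
Q(t)\le6\cdot2^nt^{-1}P(2t)+4\mathcal R(t)+C^n . \tag{4.5}
$$

*Step 2: the remainder.* Let $\kappa_*=\sup_z\int_{B(z,1)}\kappa_1$. It is finite because the total kinetic energy is finite. The difference $g_j(X)-g_j(X')$ lies in $[0,\theta]$. It vanishes unless $|y_l-x_j|\le R_0m$ for some $l\le n$, and in that case
$$
|y_l-z_l|\ge\big(|x_j-z_l|-R_0m\big)_+ .
$$
Summing first over the erased particles with (4.3), we obtain
$$
\mathcal R(t)\le\theta\Big(\frac Ct\Big)^n\sum_{l=1}^n\int(\rho_1+\kappa_1)(x)\,e^{-(|x-z_l|-R_0m)_+}dx
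\le\theta m^2\Big(\frac{C}t\Big)^n(1+\kappa_*),
$$
after enlarging $C$.

Take $n=1$ and $t=1/4$ in (4.5), and the supremum over $z_1$. This gives $\kappa_*\le C+C\theta m^2(1+\kappa_*)$. As $\theta\le L^{-1/2}$, it follows that $\kappa_*\le C$.

Choose $c(t_0)$ so that $(C/t_0)^n\le L^{1/4}$ for $n\le c(t_0)\log L$. For these $n$ and for $L$ large we have
$$
\theta\le t_0,\qquad\mathcal R(t)\le1\quad\text{for }t_0\le t\le1/4 . \tag{4.6}
$$
When $w=0$, (4.6) holds for all $n$.

*Step 3: a differential inequality.* For $t\in[t_0,1/4]$ take $\eta=t$ in (4.2), so that $1-\theta-\eta\ge1-2t$. By (4.4),
$$
(1-2t)T-G=(1-2t)Q-\frac{1-t}2P'-\frac n2P .
$$
The choice $\eta=t$ has cancelled the singular factor $1/t$ in $G$. We drop $Q\ge0$ and use $-P\log P\le1$ to find
$$
-\frac{1-t}2P'\le1+\frac1\beta+\frac n2P+\frac n\beta P\log\frac{\xi_0}t .
$$
Hence
$$
-\frac d{dt}\log(1+P)\le Cn\log\frac1t\qquad(t_0\le t\le1/4).
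$$
The right hand side is integrable at $0$, and $P(1/4)\le C^n$. Therefore $P(t)\le C^n$ on $[t_0,1/4]$, with a constant that does not depend on $t_0$. The bound on $Q(t_0)$ follows from (4.5). $\rhd$

**Proof of Theorem 1.3 –** Take $w=0$ in Proposition 4.2 and let $t_0\to0$. $\rhd$

### 4.3 Chains are short

**Proof of Proposition 3.1 –** Put $r=5\delta$ and $t_0=r^2$. For $z\in\mathbb R^2$ consider
$$
\mathcal E_n=\big\{Y:\ y_1\in B(z,1),\ y_{l+1}-y_l\in\Sigma_r\text{ for }l<n\big\},
$$
and define $\mathcal E_n'$ in the same way with $B(z,2)$ and $\Sigma_{3r}$. The kernel $\Gamma_{t_0}$ gives mass $1-e^{-1/4}>1/5$ to $B_r$. Hence $\mathbf 1_{\mathcal E_n}\le5^ne^{t_0\Delta}\mathbf 1_{\mathcal E_n'}$, and Proposition 4.2 gives
$$
\int_{\mathcal E_n}(\rho_n+\kappa_n)\le8\pi r^{-2}(5\xi)^n|\Sigma_{3r}|^{n-1}.
$$
The set $\Sigma$ is compact and negligible, so $|\Sigma_{3r}|\to0$ as $r\to0$. The constant $\xi$ does not depend on $\delta$. We can therefore fix $\delta\le1/20$ such that $5\xi|\Sigma_{3r}|\le1/2$.

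A particle of $B(z,1)$ with $\ell_i^r\ge n$ is the first point of at least one tuple in $\mathcal E_n$. Thus
$$
\sum_\nu p_\nu\int\sum_{i:\,x_i\in B(z,1)}\mathbf 1_{\ell_i^r\ge n}\big(|\nabla_i\psi_\nu|^2+|\psi_\nu|^2\big)\le C2^{-n}. \tag{4.7}
$$
This holds for all $n$ when $w=0$, which proves (a).

For a general small $w$, (4.7) holds for $n\le n_0=\lfloor c(t_0)\log L\rfloor$, and its left hand side is nonincreasing in $n$. Since $m^{13}2^{-n_0}\le1$ for $L$ large,
$$
\sum_\nu p_\nu\int\sum_{i:\,x_i\in B(z,1)}\min(\ell_i^r,m)^{12}\big(|\nabla_i\psi_\nu|^2+|\psi_\nu|^2\big)\le C\sum_{n\le m}n^{12}2^{-\min(n,n_0)}\le C .
$$
Multiply by $\sup_{B(z,1)}w$ and integrate over $z$. By (2.5), the expectation of the form $q-q^w$ in the state $\omega^w$ is at most $C\int\sup_{B(z,1)}w\,dz$. By Proposition A.1, $\beta$ times this expectation is an upper bound for $\log(Z^w/Z)$. This proves (b). $\rhd$

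## A – Recollection of some results on traces

**Proposition A.1 –** *Let $q'$ be a closed semibounded form, densely defined on a closed subspace of $L^2(\Omega)$, whose domain is contained in that of $q$. Assume that its Gibbs density matrix $\varrho'$ exists, with partition function $Z'$, and that $q$ and $q'$ have finite expectations in $\varrho'$. Then*
$$
\tfrac12\|\varrho'-\varrho\|_1^2\le\log\frac Z{Z'}+\beta\,\langle q-q'\rangle_{\varrho'} .
$$

The right hand side is the relative entropy $\operatorname{tr}\varrho'(\log\varrho'-\log\varrho)$, so this is the quantum Pinsker inequality [OP].

**Proposition A.2 –** *Let $(q_s)$ be densely defined closed sectorial forms with a common domain, such that each $q_s(\psi)$ is holomorphic in $s$. Let $H_s$ be the associated operators.*

*(a) The map $s\mapsto e^{-\beta H_s}$ is holomorphic in operator norm.*

*(b) If the operator of the form $\operatorname{Re}q_s$ has compact resolvent, with eigenvalues $\lambda_1\le\lambda_2\le\cdots$, then $\|e^{-\beta H_s}\|_1\le\sum_le^{-\beta\lambda_l}$.*

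**Proof –** The operators $H_s$ are locally uniformly sectorial and their resolvents are holomorphic [Ka, VII-§4.2]. The semigroup is a contour integral of the resolvent [Ka, IX-§1.6], which gives (a).

For matrices, (b) is [Bh, Theorem IX.3.1]. In general, let $\Psi$ be a finite sum of exterior products of $n$ vectors and $\Psi_t=(\wedge^ne^{-tH_s})\Psi$. For $t>0$ this vector lies in the $n$-th exterior power of a finite dimensional subspace of the domain of $H_s$. The min-max principle gives
$$
\frac d{dt}\|\Psi_t\|^2\le-2(\lambda_1+\dots+\lambda_n)\|\Psi_t\|^2 .
$$
So the product of the $n$ largest singular values of the compact operator $e^{-\beta H_s}$ is at most $\prod_{l\le n}e^{-\beta\lambda_l}$, for every $n$. Weak majorization of the logarithms implies weak majorization [Bh, Chapter II], and (b) follows. $\rhd$

## References

[AC] J. Aguilar, J.-M. Combes, *A class of analytic perturbations for one-body Schrödinger Hamiltonians.* Comm. Math. Phys. 22 (1971).

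[Bh] R. Bhatia, *Matrix Analysis.* Springer, 1997.

[BR] O. Bratteli, D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2.* Second edition, Springer, 1997.

[ENP] R. Esposito, F. Nicolò, M. Pulvirenti, *Superstable interactions in quantum statistical mechanics: Maxwell–Boltzmann statistics.* Ann. Inst. H. Poincaré A 36 (1982).

[FR] M. Fiedler, T. Richthammer, *A lower bound on the displacement of particles in 2D Gibbsian particle systems.* Stochastic Process. Appl. 132 (2021).

[FP1] J. Fröhlich, C.-E. Pfister, *On the absence of spontaneous symmetry breaking and of crystalline ordering in two-dimensional systems.* Comm. Math. Phys. 81 (1981).

[FP2] J. Fröhlich, C.-E. Pfister, *Absence of crystalline ordering in two dimensions.* Comm. Math. Phys. 104 (1986).

[Gi] J. Ginibre, *Reduced density matrices of quantum gases. III. Hard-core potentials.* J. Math. Phys. 6 (1965).

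[Hu] W. Hunziker, *Distortion analyticity and molecular resonance curves.* Ann. Inst. H. Poincaré Phys. Théor. 45 (1986).

[ISV] D. Ioffe, S. Shlosman, Y. Velenik, *2D models of statistical physics with continuous symmetry: the case of singular interactions.* Comm. Math. Phys. 226 (2002).

[Ja] B. Jancovici, *Infinite susceptibility without long-range order: the two-dimensional harmonic "solid".* Phys. Rev. Lett. 19 (1967).

[Ka] T. Kato, *Perturbation Theory for Linear Operators.* Second edition, Springer, 1976.

[KT] T. Koma, H. Tasaki, *Decay of superconducting and magnetic correlations in one- and two-dimensional Hubbard models.* Phys. Rev. Lett. 68 (1992).

[MS] O. A. McBryan, T. Spencer, *On the decay of correlations in SO(n)-symmetric ferromagnets.* Comm. Math. Phys. 53 (1977).

[Me] N. D. Mermin, *Crystalline order in two dimensions.* Phys. Rev. 176 (1968).

[NH] D. R. Nelson, B. I. Halperin, *Dislocation-mediated melting in two dimensions.* Phys. Rev. B 19 (1979).

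[OP] M. Ohya, D. Petz, *Quantum Entropy and Its Use.* Springer, 1993.

[Pa] Y. M. Park, *Quantum statistical mechanics for superstable interactions: Bose–Einstein statistics.* J. Stat. Phys. 40 (1985).

[Pe] R. Peierls, *Quelques propriétés typiques des corps solides.* Ann. Inst. H. Poincaré 5 (1935).

[Ri1] T. Richthammer, *Translation-invariance of two-dimensional Gibbsian point processes.* Comm. Math. Phys. 274 (2007); arXiv:0706.3637.

[Ri2] T. Richthammer, *Lower bound on the mean square displacement of particles in the hard disk model.* Comm. Math. Phys. 345 (2016); arXiv:1504.08147.

[Ru] D. Ruelle, *Superstable interactions in classical statistical mechanics.* Comm. Math. Phys. 18 (1970).

[SKS] Y. Suhov, M. Kelbert, I. Stuhl, *Shift-invariance for FK-DLR states of a 2D quantum Bose-gas.* arXiv:1304.4177 (2013).
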